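\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cloQ}{\overline{\mathbb Q}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\SSS}{\mathcal S}
\newcommand{\XXX}{\mathcal X}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\ori}[1]{\widetilde{#1}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\disc}{disc}

\begin{document}

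\title[Correspondences and lattices]
{Correspondences and the lattices of a singular $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimada proved that a singular $K3$ surface with odd fundamental discriminant
has a model over a number field whose transcendental lattices fill a genus,
and whose supersingular reduction lattices over almost every inert prime also
fill a genus. We give a short proof that applies to every model and every
discriminant. Both assertions are read off from one algebraic correspondence
between the surface and a Galois conjugate of it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $F$ be a number field, and let $X$ be a \emph{singular} $K3$ surface over
$F$, that is, one whose geometric N\'eron--Severi lattice $\NS(X)$ has rank
$20$. The integer $d:=\disc\NS(X)$ is negative. We write $\Z_F$ for the ring
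of integers of $F$, $\pi_F$ for the map $\Spec\Z_F\to\Spec\Z$, and $\Emb(F)$
for the set of complex embeddings of $F$. We fix a non-empty open set
$U\subset\Spec\Z_F$ and an extension of $X$ to a smooth proper family
$\XXX\to U$ of $K3$ surfaces. These data give two kinds of lattices of rank $2$.

Each $\sigma\in\Emb(F)$ gives a surface $X^\sigma$ and its
\emph{transcendental lattice}
\[
T(X^\sigma):=\NS(X)^\perp\subset H^2(X^\sigma(\C),\Z).
\]
We orient it by calling a basis $(e_1,e_2)$ positive when
$(e_1,\omega)/(e_2,\omega)$ lies in the upper half-plane, $\omega$ being a
non-zero holomorphic $2$-form. The oriented lattice is written
$\ori T(X^\sigma)$.

For a prime number $p$, let $\SSS_p(\XXX)$ be the set of points $\ppp\in U$
over $p$ whose fiber $X_\ppp$ is \emph{supersingular}, that is, has geometric
Picard number $22$. Specialization embeds $\NS(X)$ into $\NS(X_\ppp)$, and so
each $\ppp\in\SSS_p(\XXX)$ gives a \emph{supersingular reduction lattice}
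\[
L(\XXX,\ppp):=\NS(X)^\perp\subset\NS(X_\ppp).
\]

The \emph{genus} of a lattice $\Lambda$ is the set of classes of lattices that
become isomorphic to $\Lambda$ over $\R$ and over every $\Z_\ell$. The classes
of oriented lattices lying over a genus form a \emph{lifted genus}. The symbol
$\Lambda[n]$ stands for $\Lambda$ with its form multiplied by $n$. An even
lattice $\Lambda$ has a discriminant form $q_\Lambda$ on $\Lambda^\vee/\Lambda$,
which together with the signature determines its genus
\cite[Corollary~1.9.4]{Nikulin}. By Artin \cite{Artin} and
Rudakov--Shafarevich \cite{RS}, the N\'eron--Severi lattice of a supersingular
$K3$ surface in odd characteristic $p$ has discriminant group $(\Z/p\Z)^{2a}$
with $1\le a\le 10$, and is determined by $p$ and $a$. We call this lattice
$\Lambda_{p,a}$. Finally, $\chi_p$ is the Legendre symbol modulo $p$.

We prove the following three theorems. They contain the theorems with the same
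numbers in Shimada's paper \cite{Shimada}, and the third is the principal one.

\begin{mytheorem}\label{thm:primes}
For every prime $p\nmid 2d$, we have
\[
\SSS_p(\XXX)=\begin{cases}
\emptyset&\text{if $\chi_p(d)=1$,}\\
\pi_F^{-1}(p)\cap U&\text{if $\chi_p(d)=-1$.}
\end{cases}
\]
\end{mytheorem}

\begin{mytheorem}\label{thm:genus}
{\rm (T)} Each $T(X^\sigma)$ is even and positive-definite, with discriminant
form $-q_{\NS(X)}$. Thus its genus does not depend on $\sigma$.

{\rm (L)} Let $p\nmid 2d$ and $\ppp\in\SSS_p(\XXX)$. Then
$L(\XXX,\ppp)=\Lambda[-p]$ for an even positive-definite lattice $\Lambda$ of
discriminant $-d$, and the discriminant form of $L(\XXX,\ppp)$ is
$q_{\Lambda_{p,1}}\oplus(-q_{\NS(X)})$. Thus the genera of $L(\XXX,\ppp)$ and
of $\Lambda$ do not depend on $\ppp\in\SSS_p(\XXX)$.
\end{mytheorem}

\begin{mytheorem}\label{thm:main}
{\rm (T)} The classes of $\ori T(X^\sigma)$, for $\sigma\in\Emb(F)$, make up a
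whole lifted genus.

{\rm (L)} Suppose that $p\nmid 2d$, $\chi_p(d)=-1$ and
$\pi_F^{-1}(p)\subset U$. Then the classes of $L(\XXX,\ppp)$, for
$\ppp\in\SSS_p(\XXX)=\pi_F^{-1}(p)$, make up a whole genus.
\end{mytheorem}

Let $N$ be the finite set of primes $p$ such that $p\mid 2d$ or
$\pi_F^{-1}(p)\not\subset U$. It serves as the exceptional set in
\cite[Theorem~1]{Shimada}. In \cite[Theorem~3]{Shimada}, one starts from a
complex singular $K3$ surface $S$ whose transcendental lattice is given by a
primitive form of fundamental discriminant, and this discriminant is assumed
odd for (L). The conclusion is that $S$ has \emph{some} model satisfying (T),
and some family for which, moreover, $\pi_F(U)$ contains no divisor of $2d$
and the conclusion of (L) holds for each $p\in\pi_F(U)$ with $\chi_p(d)=-1$.
To recover this, take any model of $S$ over a number field
\cite[Theorem~6]{SI}, spread it out, and remove $\pi_F^{-1}(N)$ from the base.
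No hypothesis on $S$ is needed.

Since $|\Emb(F)|=[F:\Q]$, we also obtain the following.

\begin{mycorollary}\label{cor:degree}
The degree $[F:\Q]$ is at least the number of classes in the lifted genus of
$\ori T(X^\sigma)$.
\end{mycorollary}

For fundamental $d$, this is the number of squares in the class group of
$\Q(\sqrt d)$ \cite[Theorem~3.15]{Cox}, which is the bound of
\cite[Corollary~4]{Shimada}.

\smallskip
The proof of Theorem~\ref{thm:main} never computes any of the lattices. Put
$Y=X^\sigma$, and let $M\subset T(Y)\otimes\Q$ be a lattice in the genus of
$T(Y)$. In \S\ref{sec:corr} we find a conjugate $Y^g$ and an algebraic
correspondence that carries $M$ onto $T(Y^g)$. This gives (T). In
\S\ref{sec:red} we reduce correspondences modulo $p$. We also show that a
supersingular reduction lattice coincides with the transcendental lattice at
every prime $\ell\ne p$, and that at $p$ it is determined by the quadratic
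space that it spans. Hence the same correspondence gives (L). The theorems are
deduced in \S\ref{sec:proofs}.

Apart from the results quoted above and basic facts on quadratic forms, we use
the Shioda--Inose theorem over $\C$ (Theorem~\ref{thm:SI}), two classical facts
on elliptic curves (Theorem~\ref{thm:CM}), and the standard properties of
$\ell$-adic cohomology.

\smallskip
The comparison of the two kinds of lattices goes back to Shioda \cite{Shioda}.
The only earlier proof of Theorem~\ref{thm:main}(L) that we know is that of
\cite{Shimada}, for odd fundamental discriminants. It performs the Kummer and
Shioda--Inose constructions over a Dedekind base, follows the integral
lattices through them, and translates the problem into one on ideals of
quaternion orders. That problem is solved with Deuring's lifting theorem and
Dorman's description of the maximal orders. None of these steps occurs below.

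Theorem~\ref{thm:main}(T) for all discriminants is due to Sch\"utt
\cite{Schuett}, and Shimada gave a variant of the proof in
\cite[\S4]{nonhomeo}. Both use the Shioda--Mitani criterion for isomorphism of
products of elliptic curves, the reciprocity law for $j$-invariants, and
Gauss's principal genus theorem. Our proof of Theorem~\ref{thm:main} does not
call on these.

Several of the ideas below are borrowed. Formula \eqref{eq:key} is a weak form
of the main theorem of complex multiplication for singular $K3$ surfaces, which
Rizov \cite[Theorem~3.3]{Rizov} also derived from the Shioda--Inose theorem. We
prove the form we need, because the algebraicity of the map $\theta$ in it is
essential for us. Describing a lattice at a supersingular point prime by prime,
and moving it through its genus by a class group, is familiar from the study of
special endomorphisms of elliptic curves; see \cite{KRY} and \cite{HY}.
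Proposition~\ref{prop:ss} is a case of a theorem of Ito
\cite[Theorem~1.1]{Ito}, who argued differently. In
Proposition~\ref{prop:local}(2), the value $a=1$ was found in
\cite[Proposition~5.5]{normalK3}, and the argument for divisibility by $p$
comes from \cite{SZ}. We do not assume any of these results.

\smallskip
Throughout, $\cloQ$ is the algebraic closure of $\Q$ in $\C$, and
$M_\ell:=M\otimes\Z_\ell$ for a $\Z$-module $M$ and a prime $\ell$. Isometries
are bijective. We use two facts from \cite[66:4 and 81:14]{OMeara}. Lattices in
the same genus span isometric spaces over $\Q$ (Hasse--Minkowski). A lattice
$M$ of full rank in $\Lambda\otimes\Q$ is determined by its completions
$M_\ell$, which can be prescribed freely provided that $M_\ell=\Lambda_\ell$
for almost all $\ell$.

\section{Correspondences}\label{sec:corr}
\subsection{Preliminaries}\label{subsec:prelim}
By a \emph{surface} we mean a $K3$ or abelian surface $Y$ over $\cloQ$. We put
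\[
H(Y):=H^2(Y(\C),\Z(1)),\qquad T(Y):=\NS(Y)^\perp\subset H(Y),\qquad
V(Y):=T(Y)\otimes\Q,
\]
and identify $H(Y)$ with the unimodular lattice $H^2(Y(\C),\Z)$ by the
generator $2\pi i$ of $\Z(1)$.

A cycle $\Gamma$ of codimension $2$ on $Y\times Y'$ with rational coefficients
induces a morphism of Hodge structures
$\Gamma_*:H(Y)\otimes\Q\to H(Y')\otimes\Q$. Its adjoint is induced by the
transposed cycle, and hence sends $\NS(Y')\otimes\Q$ into $\NS(Y)\otimes\Q$.
Therefore $\Gamma_*$ sends $V(Y)$ into $V(Y')$.

\begin{definition}
A linear map $V(Y)\to V(Y')$ is \emph{algebraic} if it is induced by such a
cycle. It is a \emph{similitude} if it is bijective and multiplies the form by
a constant.
\end{definition}

It does not matter whether the cycle is defined over $\C$ or over $\cloQ$.
Indeed, a complex subvariety of $Y\times Y'$ belongs to a flat family over an
irreducible $\cloQ$-variety, and is homologous to the members over
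$\cloQ$-points. Composites, rational multiples and adjoints of algebraic maps
are algebraic. The inverse of a similitude is a rational multiple of its
adjoint, so \emph{the inverse of an algebraic similitude is algebraic}.

For the properties of \'etale cohomology, we refer to
\cite[Chapters~III and~VI]{Milne}. The comparison theorem gives
$H(Y)_\ell=H^2_{\text{\'et}}(Y,\Z_\ell(1))$. For $g\in\Gal(\cloQ/\Q)$, let
$Y^g$ be the base change of $Y$ by $g$. Transport of structure gives an
isometry $H(Y)_\ell\to H(Y^g)_\ell$ that takes the class of a divisor $D$ to
that of $D^g$. It restricts to an isometry
\[
g_*:T(Y)_\ell\longrightarrow T(Y^g)_\ell .
\]
If $\gamma:V(Y)\to V(Y')$ is induced by $\Gamma$, then the map $\gamma^g$
induced by $\Gamma^g$ satisfies
\begin{equation}\label{eq:conj}
g_*\circ\gamma=\gamma^g\circ g_*\qquad\text{on $V(Y)_\ell$, for every $\ell$.}
\end{equation}

\subsection{The abelian surface $A_I$}\label{subsec:AI}
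Let $K\subset\cloQ$ be an imaginary quadratic field, equipped with the form
$(b,b)=2b\bar b$. For a free $\Z$-module $I\subset K$ of rank $2$, let $E_I$ be
the elliptic curve over $\cloQ$ with $E_I(\C)=\C/I$, and put
$A_I:=E_I\times E_I$. We quote the irreducibility of the class polynomial and
Deuring's reduction criterion; see \cite[Chapter~10, and Theorem~12 of
Chapter~13]{Lang}.

\begin{theorem}\label{thm:CM}
{\rm (1)} If $\OOO$ is an order of $K$ and $I$ is an invertible fractional
$\OOO$-ideal, then $E_\OOO^{\,g}\cong E_I$ for some $g\in\Gal(\cloQ/K)$.

{\rm (2)} Each $E_I$ has good reduction at every prime of $\cloQ$. The
endomorphism ring of the reduction has rank $2$ if the residue characteristic
splits in $K$, and rank $4$ otherwise.
\end{theorem}

\begin{lemma}\label{lem:AI}
The quadratic spaces $V(A_I)$ can be identified with $K$ in such a way that
the following hold.

{\rm (1)} For all $I$ and $J$, the identity of $K$ is algebraic as a map
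$V(A_J)\to V(A_I)$.

{\rm (2)} Let $\OOO$, $I$ and $g$ be as in Theorem~\ref{thm:CM}{\rm (1)}, and
identify $E_\OOO^{\,g}$ with $E_I$. Then, for every $\ell$, the map
$g_*:V(A_\OOO)_\ell\to V(A_I)_\ell$ is multiplication by $t_\ell/\bar t_\ell$
for some $t_\ell\in K_\ell^\times$ with $I_\ell=t_\ell\OOO_\ell$.
\end{lemma}

\begin{proof}
The orthogonal complement of the two factors of $A_I$ in $H(A_I)\otimes\Q$ is
the middle K\"unneth component. By Poincar\'e duality, it is
\begin{equation}\label{eq:kunneth}
H^1(E_I,\Q)\otimes H^1(E_I,\Q(1))=\End_\Q(H_1(E_I,\Q))=\End_\Q(K),
\end{equation}
with the intersection form $(f,f)=-2\det f$. The divisor classes in it come
from graphs of endomorphisms, and span the space of maps $x\mapsto ax$ with
$a\in K$. Any element of $\End_\Q(K)$ is uniquely of the form
$x\mapsto ax+b\bar x$, and has determinant $a\bar a-b\bar b$. Hence $V(A_I)$
consists of the maps $x\mapsto b\bar x$. We identify such a map with $b\in K$.

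(1) Choose an integer $n>0$ with $nI\subset J$, and let $\lambda:E_I\to E_J$ be
multiplication by $n$. Then $\lambda^*$ acts on each tensor factor of
\eqref{eq:kunneth} as a non-zero rational scalar. So the identity of $K$ is a
rational multiple of $(\lambda\times\lambda)^*$.

(2) On torsion points, $g$ induces an isomorphism of Tate modules
$\OOO_\ell\to I_\ell$. It is $\OOO_\ell$-linear, because the endomorphism
$a\in\OOO$ of either curve is characterized by acting as $a$ on the tangent
space at the origin, and $g$ fixes $a$. It is therefore multiplication by a
generator $t_\ell$ of $I_\ell$. The $\ell$-adic K\"unneth and duality
isomorphisms commute with transport of structure, so $g_*$ acts on
$\End_{\Q_\ell}(K_\ell)$ by $f\mapsto t_\ell\circ f\circ t_\ell^{-1}$. This
takes $x\mapsto b\bar x$ to $x\mapsto(t_\ell/\bar t_\ell)\,b\bar x$.
\end{proof}

\subsection{The transcendental lattice of a conjugate surface}
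\label{subsec:conj}
Let $Y$ be a singular $K3$ surface over $\cloQ$ with $\disc\NS(Y)=d$, and let
$K:=\Q(\sqrt d)$.

\begin{theorem}[Shioda--Inose \cite{SI}]\label{thm:SI}
Over $\C$, there exist elliptic curves $E'$, $E''$ with complex multiplication
by orders of $K$, and rational maps of degree $2$ from $Y$ and from
$E'\times E''$ to the Kummer surface $Z$ of $E'\times E''$, whose
push-forwards give isomorphisms $T(Y)[2]\cong T(Z)\cong T(E'\times E'')[2]$.
\end{theorem}

The graphs of these two maps and of an isogeny $A_{\Z_K}\to E'\times E''$
induce algebraic similitudes. Inverting the first one and composing, we obtain
an algebraic similitude
\begin{equation}\label{eq:gamma}
\gamma:K=V(A_{\Z_K})\longrightarrow V(Y).
\end{equation}
This is all we need from Theorem~\ref{thm:SI}. By Lemma~\ref{lem:AI}(1),
$\gamma$ is algebraic as a map from $V(A_I)$ for every $I$.

\begin{proposition}\label{prop:key}
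Let $M\subset V(Y)$ be a lattice such that $M_\ell$ is isometric to
$T(Y)_\ell$ for every $\ell$. Then there exist $g\in\Gal(\cloQ/K)$ and an
algebraic isometry $\theta:V(Y)\to V(Y^g)$ with $\theta(M)=T(Y^g)$.
\end{proposition}

\begin{proof}
Through $\gamma$, the space $V(Y)$ becomes a line over $K$ whose quadratic
form is a multiple of the norm. We put $T:=T(Y)$, and let $\OOO$ be the order
$\{a\in K\mid aT\subset T\}$.

For each $\ell$, some isometry of $V(Y)_\ell$ takes $T_\ell$ to $M_\ell$. We
can choose it of determinant $1$, because $T_\ell$ is stable under a
reflection. Indeed, if $x\in T_\ell$ has $(x,x)$ of least valuation, then
$(x,x)$ divides $2(x,y)=(x+y,x+y)-(x,x)-(y,y)$ for all $y\in T_\ell$, so the
reflection in $x$ preserves $T_\ell$. An isometry of determinant $1$ is
multiplication by an element of $K_\ell$ of norm $1$. By Hilbert's Theorem~90,
which holds trivially when $K_\ell=\Q_\ell\times\Q_\ell$, we get
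\[
M_\ell=(s_\ell/\bar s_\ell)\,T_\ell\qquad\text{with $s_\ell\in K_\ell^\times$.}
\]
We take $s_\ell=1$ whenever $M_\ell=T_\ell$, hence for almost all $\ell$.

Let $I$ be the invertible fractional $\OOO$-ideal with
$I_\ell=s_\ell\OOO_\ell$ for all $\ell$. Choose $g$ by
Theorem~\ref{thm:CM}(1), and put $u_\ell:=t_\ell/\bar t_\ell$ with $t_\ell$ as
in Lemma~\ref{lem:AI}(2). The element $t_\ell/s_\ell$ and its conjugate are
units of $\OOO_\ell$, so that $u_\ell T_\ell=M_\ell$. Let $\theta$ be the
composite of the algebraic maps
\[
V(Y)\xrightarrow{\ \gamma^{-1}\ }V(A_\OOO)\xrightarrow{\ \mathrm{id}_K\ }
V(A_I)=V(A_\OOO^{\,g})\xrightarrow{\ \gamma^g\ }V(Y^g).
\]
By \eqref{eq:conj} and Lemma~\ref{lem:AI}(2), we have
\begin{equation}\label{eq:key}
g_*=\theta\circ u_\ell\qquad\text{on $V(Y)_\ell$, for every $\ell$.}
\end{equation}
Since $g_*$ and $u_\ell$ are isometries, so is $\theta$. Moreover,
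$\theta(M_\ell)=g_*(T_\ell)=T(Y^g)_\ell$ for every $\ell$, and hence
$\theta(M)=T(Y^g)$.
\end{proof}

\section{Reduction modulo $p$}\label{sec:red}
We fix a prime $p$ and a valuation ring $R$ of $\cloQ$ with residue
characteristic $p$. In this section, each surface $Y$ is given as the generic
fiber of a smooth proper family of $K3$ or abelian surfaces over $R$. We write
$Y_0$ for the closed fiber, and put
\[
L(Y):=\NS(Y)^\perp\subset\NS(Y_0).
\]

\subsection{The specialization of an algebraic map}\label{subsec:sp}
For $\ell\ne p$, smooth and proper base change identifies the $\ell$-adic
cohomology ring of $Y$ with that of $Y_0$, and likewise for products
\cite[VI.4]{Milne}. Under this identification, a cycle and its specialization
have the same class; see \cite[Exp.~X, Appendix]{SGA6} and
\cite[\S20.3]{Fulton}. (The families and cycles in question descend to a
discrete valuation ring of a number field, so these references apply.)
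In particular, $\NS(Y_0)_\ell$ is a sublattice of $H(Y)_\ell$ containing
$\NS(Y)_\ell$, and
\begin{equation}\label{eq:LT}
L(Y)_\ell=\NS(Y_0)_\ell\cap T(Y)_\ell\qquad(\ell\ne p).
\end{equation}

\begin{lemma}\label{lem:sp}
Let $\theta:V(Y)\to V(Y')$ be an algebraic similitude. Then there is a linear
bijection $\theta_0:L(Y)\otimes\Q\to L(Y')\otimes\Q$ which, for every
$\ell\ne p$, is the restriction of $\theta:V(Y)_\ell\to V(Y')_\ell$. In
particular, if $\theta$ is an isometry, then so is $\theta_0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a cycle inducing $\theta$. Its specialization to
$Y_0\times Y'_0$ acts on divisors, and gives a map
$\NS(Y_0)\otimes\Q\to\NS(Y'_0)\otimes\Q$. For every $\ell\ne p$, this map is
the restriction of the action of $\Gamma$ on $\ell$-adic cohomology. Hence it
sends $L(Y)\otimes\Q$ to classes orthogonal to $\NS(Y')$, which defines
$\theta_0$. The same construction for $\theta^{-1}$ gives the inverse of
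$\theta_0$.
\end{proof}

\subsection{The supersingular reduction lattice}\label{subsec:L}
Now let $Y$ be a singular $K3$ surface with $\disc\NS(Y)=d$, and let
$K:=\Q(\sqrt d)$.

\begin{proposition}\label{prop:ss}
The surface $Y_0$ is supersingular if and only if $p$ does not split in $K$.
\end{proposition}

\begin{proof}
Let $E_0$ be the reduction of $E_{\Z_K}$. Applying Lemma~\ref{lem:sp} to
\eqref{eq:gamma}, we find
\[
\rank L(Y)=\rank L(A_{\Z_K})=\rank\NS(E_0\times E_0)-4=\rank\End(E_0)-2 .
\]
By Theorem~\ref{thm:CM}(2), this equals $2$ exactly when $p$ does not split.
\end{proof}

\begin{proposition}\label{prop:local}
Suppose that $p\nmid 2d$ and that $Y_0$ is supersingular. Put $L:=L(Y)$.

{\rm (1)} We have $L_\ell=T(Y)_\ell$ for every $\ell\ne p$.

{\rm (2)} We have $\NS(Y_0)_p=\NS(Y)_p\perp L_p$ and
$\NS(Y_0)\cong\Lambda_{p,1}$. Moreover, $L=\Lambda[-p]$ for an even
positive-definite lattice $\Lambda$ of discriminant $-d$.

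{\rm (3)} We have $L_p=\{x\in L\otimes\Q_p\mid (x,x)\in\Z_p\}$.
\end{proposition}

\begin{proof}
Recall that the discriminant group of $\NS(Y_0)$ is $(\Z/p\Z)^{2a}$ with
$a\ge1$.

(1) The sublattice $\NS(Y_0)_\ell$ of $H(Y)_\ell$ is unimodular of rank $22$,
and hence is all of $H(Y)_\ell$. Now apply \eqref{eq:LT}.

(2) Since $\NS(Y)_p$ is unimodular, it splits off from $\NS(Y_0)_p$. Therefore
$L_p^\vee/L_p\cong(\Z/p\Z)^{2a}$. As $L$ has rank $2$, this forces $a=1$ and
$L_p^\vee=p^{-1}L_p$. Thus the form on $L$ is divisible by $p$, and we can
write $L=\Lambda[-p]$ with $\Lambda_p$ unimodular. The lattice $L$ is even, and
it is negative-definite by the Hodge index theorem. Since $p$ is odd, $\Lambda$
is even and positive-definite. By (1), the positive integers $\disc\Lambda$ and
$\disc T(Y)=-d$ have the same valuation at each $\ell\ne p$. Both are prime to
$p$, so they are equal.

(3) By Proposition~\ref{prop:ss}, $d=-\disc\Lambda$ is not a square modulo $p$.
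Hence the binary form $\Lambda/p\Lambda$ is anisotropic. If $x=p^ky$ with
$k\in\Z$ and $y\in L_p\setminus pL_p$, then $(x,x)$ therefore has valuation
$2k+1$, which is non-negative exactly when $k\ge0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:primes}, \ref{thm:genus}
and~\ref{thm:main}}\label{sec:proofs}
We return to $\XXX\to U$, and view each $X^\sigma$ as a surface over $\cloQ$,
so that $(X^\sigma)^g=X^{g\sigma}$. Given $p$, we fix $R$ as in
\S\ref{sec:red}. Let $\ppp_\sigma\subset\Z_F$ be the inverse image under
$\sigma$ of the maximal ideal of $R$. Every prime of $F$ over $p$ is of this
form, because $\Gal(\cloQ/\Q)$ permutes the primes of $\cloQ$ over $p$
transitively. If $\ppp_\sigma\in U$, then $\sigma$ gives a morphism
$\Spec R\to U$. The pull-back of $\XXX$ has generic fiber $X^\sigma$, and its
closed fiber is the geometric fiber of $\XXX$ at $\ppp_\sigma$. We always
reduce $X^\sigma$ by means of this family. Then
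\[
L(X^\sigma)\cong L(\XXX,\ppp_\sigma)\qquad
\text{whenever $\ppp_\sigma\in\SSS_p(\XXX)$.}
\]

\subsection{Proof of Theorem~\ref{thm:primes}}
A prime $p\nmid 2d$ splits in $\Q(\sqrt d)$ if and only if $\chi_p(d)=1$. It
remains to apply Proposition~\ref{prop:ss} to each $X^\sigma$ with
$\ppp_\sigma\in U$. \qed

\subsection{Proof of Theorem~\ref{thm:genus}}
The lattice $H(X^\sigma)$ is even and unimodular of signature $(3,19)$, and
$\NS(X)$ is a primitive sublattice of signature $(1,19)$. This gives (T) by
\cite[Corollary~1.6.2]{Nikulin}. For (L), write $\ppp=\ppp_\sigma$. The first
assertion is in Proposition~\ref{prop:local}(2), which also shows that the
$p$-part of the discriminant form of $L(X^\sigma)$ is $q_{\Lambda_{p,1}}$. By
Proposition~\ref{prop:local}(1), the part prime to $p$ is
$q_{T(X^\sigma)}=-q_{\NS(X)}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(T)}
Fix $\sigma$, and put $Y:=X^\sigma$. In view of Theorem~\ref{thm:genus}(T), we
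only have to realize a given oriented lattice $M$ in the lifted genus of
$\ori T(Y)$. By the Hasse--Minkowski theorem, we can embed $M$ into $V(Y)$.
After a reflection of $V(Y)$ if necessary, the orientations agree. Take $g$
and $\theta$ from Proposition~\ref{prop:key}. The isometry $\theta$ respects
the Hodge structures, and hence the orientations. Therefore
$M\cong\ori T(X^{g\sigma})$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(L)}
By Theorem~\ref{thm:primes}, we have $\SSS_p(\XXX)=\pi_F^{-1}(p)$, so
Proposition~\ref{prop:local} applies to every $X^\sigma$. Fix $\sigma$, and put
$Y:=X^\sigma$. In view of Theorem~\ref{thm:genus}(L), we only have to realize a
given lattice $L'$ in the genus of $L(Y)$.

By the Hasse--Minkowski theorem, we can embed $L'$ into $L(Y)\otimes\Q$. For
$\ell\ne p$, Proposition~\ref{prop:local}(1) makes $L'_\ell$ a lattice in
$V(Y)_\ell$. It is isometric to $T(Y)_\ell$, and is equal to $T(Y)_\ell$ for
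almost all $\ell$. Hence there is a lattice $M\subset V(Y)$ with
\[
M_\ell=L'_\ell\quad(\ell\ne p),\qquad M_p=T(Y)_p,
\]
and Proposition~\ref{prop:key} applies to it. We obtain $g$ and an algebraic
isometry $\theta$ with $\theta(M)=T(Y')$, where $Y':=X^{g\sigma}$. (The element
$g$ need not preserve $R$; the surface $Y'$ has its own family over $R$, coming
from $\ppp_{g\sigma}\in U$.) By Lemma~\ref{lem:sp}, $\theta$ specializes to an
isometry $\theta_0:L(Y)\otimes\Q\to L(Y')\otimes\Q$, and
\[
\theta_0(L')_\ell=\theta(M_\ell)=T(Y')_\ell=L(Y')_\ell\qquad(\ell\ne p).
\]
At $p$, the lattice $\theta_0(L')_p$ is isometric to $L(Y)_p$. By
Proposition~\ref{prop:local}(3) for $Y$, it consists of all
$x\in L(Y')\otimes\Q_p$ with $(x,x)\in\Z_p$. By the same statement for $Y'$,
it is equal to $L(Y')_p$. We conclude that
\[
L'\cong\theta_0(L')=L(Y')\cong L(\XXX,\ppp_{g\sigma}),
\]
which completes the proof. \qed

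\end{document}
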